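# A short proof of Ramachandran's formula for zeta values at s = 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramachandran expressed the square of the special value at $s=1/2$ of the zeta function of a smooth projective variety over $\mathbb F_{p^{2f}}$ in terms of Weil-étale cohomology with coefficients in a supersingular elliptic curve. We give a short proof of his full theorem. One elementary index lemma handles every prime, including $p$. The factor $q^{\chi(X,\mathcal O_X)}$ appears directly as the index of the Verschiebung on Witt vector cohomology.

## 1. Introduction

Let $k=\mathbb F_q$ with $q=p^{2f}$. Let $E$ be an elliptic curve over $\mathbb F_{p^2}$ with Frobenius eigenvalues $p,p$, so that its Frobenius endomorphism is multiplication by $p$. Let $X$ be a smooth, projective, geometrically connected $k$-variety of dimension $d$. Define $\rho$ and $c$ by
$$Z(X,t)\sim c\,(1-\sqrt q\,t)^{\rho}\qquad\text{as } t\to 1/\sqrt q .$$
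Thus $\rho=\operatorname{ord}_{s=1/2}\zeta(X,s)$. Write $H^i=H^i_W(X,E)$ for the Weil-étale cohomology of the sheaf represented by $E$. Write $\theta$ both for the generator of $H^1_W(k,\mathbb Z)=\mathbb Z$ and for cup product with it.

**Theorem** (Ramachandran [Ra, Theorem 1]).

1. *The groups $H^i$ are finitely generated.*
2. *$H^i=0$ for $i>2d$.*
3. *The ranks $r_i$ of the $H^i$ satisfy $\sum(-1)^ir_i=0$.*
4. *More precisely, $r_0=r_1=2\rho$ and $r_i=0$ for $i>1$. Hence $\sum(-1)^i\,i\,r_i=-2\rho$.*
5. *The cohomology groups $h^i$ of the complex $H^0\xrightarrow{\theta}H^1\xrightarrow{\theta}H^2\to\cdots$ are finite, and*
$$c^2=\frac{q^{\chi(X,\mathcal O_X)}}{\chi(X,E)},\qquad\text{where }\ \chi(X,E)=\prod_i|h^i|^{(-1)^i}.$$

In [Ra], part 2 is stated for $i>2d+1$. The sharper bound comes out of the proof.

### Previous work

The main difficulty is at the prime $p$. The proof in [Ra, §§4–5] describes $E[p^n]$ as the kernel of $F-V$ on Witt vectors, and then uses:

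- the representability of flat cohomology over $\bar k$ by perfect group schemes, whose dimensions are compared with the domino numbers of $H^*(\bar X,W\mathcal O)$;
- the semisimplicity of isocrystals over $\bar k$, and Milne's computation of Ext groups of Dieudonné modules [Mi1, Lemma 4];
- the Crew–Milne formula for $\chi(X,\mathcal O_X)$ in terms of slopes and domino numbers [Mi3, Proposition 4.1];
- the $p$-divisible group version of Tate's theorem on homomorphisms;
- a separate determination of the étale groups $H^i(X,E)$, which are then compared with the Weil-étale groups.

Later work develops more general theories. Milne–Ramachandran [MR] use coherent complexes over the Raynaud ring. Brinon–Trihan [BT], Mondal [Mo1] and Hyslop [Hy] use $F$-gauges. Geisser–Suzuki [GS] treat abelian varieties over function fields of curves. Closest to our subject is Mondal's preprint [Mo2], which extends results of [Ra] using syntomic cohomology of rational weights, defined through $F$-gauges. (My comparison with [Mo2] concerns its announced method, not the details of its proofs.)

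### What is new

The contribution is the proof. It uses none of the five items above, and no Raynaud ring or $F$-gauges. Every substantial theorem it quotes is also used in [Ra]. Three short arguments replace the omitted material.

- We keep Witt vector cohomology over the finite field $k$ and compare $F-V$ with $V$. On the possibly infinite torsion, the two operators have the same index by the binomial theorem (Lemma 3). So the contributions of torsion and of slopes never have to be computed separately.
- A single diagram expresses cup product with $\theta$ in terms of $V$ (Lemma 5).
- One index lemma (Lemma 2) then gives the Euler characteristic at every prime. It also supplies the finiteness statements from which finite generation follows.

Several ideas are borrowed. The $F-V$ resolution comes from [Ra], where it is credited to a method of Milne. We prove it here, over $\mathbb F_{p^2}$ and with its transition maps. The index formalism and the deduction of semisimplicity from a rank count go back to Tate [Ta2, §5]. For $\ell\ne p$ the computation is the classical one [Ta2, Sc]. In syntomic proofs such as [Hy], the correction factor likewise comes from one of the two maps whose difference defines the cohomology.

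## 2. Standard inputs

Put $\bar X=X\times_k\bar k$. Let $\gamma$ be the arithmetic Frobenius of $\bar k/k$, and $\sigma$ the Frobenius of $W(\bar k)$. Absolute values are normalized by $|\ell|_\ell=1/\ell$. Besides textbook étale cohomology and Dieudonné theory, we use four theorems.

**(A) Deligne [De].** One has $Z(X,t)=\prod_iP_i(t)^{(-1)^{i+1}}$, where
$$P_i(t)=\det(1-t\gamma^{-1}\mid H^i(\bar X,\mathbb Q_\ell))=\prod_\omega(1-\omega t)$$
lies in $\mathbb Z[t]$ and is independent of $\ell\neq p$. Each $\omega$ has complex absolute value $q^{i/2}$.

Hence the multiplicity $\rho_i$ of $\sqrt q$ among the inverse roots of $P_i$ is $\rho$ for $i=1$ and $0$ otherwise. Putting $P_i^*=\prod_{\omega\ne\sqrt q}(1-\omega/\sqrt q)\in\mathbb Q^\times$, we have
$$c=\prod_i (P_i^*)^{(-1)^{i+1}}.$$

**(B) Gabber [Ga].** For all but finitely many $\ell$, the groups $H^i(\bar X,\mathbb Z_\ell)$ are torsion-free.

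**(C) Witt vector cohomology** ([Il, II.2.13 and II.3.5], with [KM]). The torsion submodule of $H^i(X,W\mathcal O)=\varprojlim_m H^i(X,W_m\mathcal O)$ is killed by a power of $p$, and the quotient by it is finitely generated over $W(k)$. Over $K_0=W(k)[1/p]$,
$$\det\nolimits_{K_0}\bigl(1-tF^{2f}\mid H^i(X,W\mathcal O)\otimes\mathbb Q\bigr)=\prod_{|\omega|_p>|q|_p}(1-\omega t)\ \in\mathbb Q_p[t],$$
where $\omega$ runs through the inverse roots of $P_i$. We call this polynomial $P_i^{<1}(t)$.

**(D) Tate [Ta1, Theorem 1(a)].** For abelian varieties $A,B$ over $k$, the rank of $\operatorname{Hom}_k(A,B)$ is the number of pairs of equal Frobenius eigenvalues of $A$ and $B$, counted with multiplicity.

We also recall the formalism of [Li]. A Weil-étale sheaf $G$ is a $\gamma^{\mathbb Z}$-equivariant étale sheaf on $\bar X$, and $R\Gamma_W(X,G)=R\Gamma(\gamma^{\mathbb Z},R\Gamma(\bar X,G))$. So there is a long exact sequence
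$$\cdots\to H^i_W(X,G)\to H^i(\bar X,G)\xrightarrow{1-\gamma}H^i(\bar X,G)\to H_W^{i+1}(X,G)\to\cdots.\tag{1}$$
For torsion étale sheaves on $X$, Weil-étale and étale cohomology agree.

Up to sign, $\theta$ is the composite $H^i_W(X,G)\to H^i(\bar X,G)\to H^{i+1}_W(X,G)$. For an integer $e$, the map $e\theta$ is also, up to sign, the connecting map of
$$0\to G\to G\oplus G\to G\to0,\qquad \gamma(x,y)=(\gamma x+e\gamma y,\ \gamma y).\tag{2}$$
Indeed, (2) is $G$ tensored with the extension of $\mathbb Z$ by $\mathbb Z$ of class $e\theta$. Signs will play no role.

**Lemma 1.** *The group $H^0$ is finitely generated of rank $2\rho$. The map $\theta:H^0\otimes\mathbb Q\to H^1\otimes\mathbb Q$ is bijective, and $H^i$ is torsion for $i\geq2$.*

*Proof.* Let $A$ be the Albanese variety of $X$. Its Frobenius eigenvalues are the inverse roots of $P_1$, and $E(\bar X)/E(\bar k)=\operatorname{Hom}_{\bar k}(A,E)$. Taking Galois invariants gives an exact sequence
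$$0\to E(k)\to H^0\to\operatorname{Hom}_k(A,E)\to H^1(k,E).$$
The first group is finite and the last is torsion, so (D) gives the first assertion.

Let $g:\eta\to\bar X$ be the generic point. A rational map from a smooth variety to $E$ is a morphism, so $E=g_*g^*E$. Higher Galois cohomology is torsion, so $R^sg_*g^*E$ and $H^s(\eta,E)$ are torsion for $s>0$. By the Leray spectral sequence, $H^s(\bar X,E)$ is torsion for $s>0$.

Now (1) shows that $H^i\otimes \mathbb Q=0$ for $i\ge2$. It also identifies $\theta\otimes\mathbb Q$ with the natural map from the invariants to the coinvariants of $\gamma$ on $E(\bar X)\otimes\mathbb Q$. This map is bijective because every $\gamma$-orbit is finite. ∎

## 3. Indices

A homomorphism $g$ of abelian groups *has an index* if its kernel and cokernel are finite. We then put
$$\operatorname{ind}g=|\operatorname{coker}g|\,/\,|\ker g|.$$
We use the following standard rules.

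- The index is multiplicative under composition.
- If an endomorphism of a short exact sequence has an index on two terms, it has one on the third. The middle index is then the product of the outer ones.
- An endomorphism of a finitely generated $\mathbb Z_\ell$-module that is rationally bijective has index $|\det|_\ell^{-1}$. On a finite module the index is $1$.

Let $M$ be a $\mathbb Z_\ell$-module with torsion submodule $M_t$, such that $M/M_t$ is finitely generated. If an endomorphism $b$ has an index on $M$, then it is bijective on $M_{\mathbb Q}=M\otimes\mathbb Q$. It therefore has an index on $M/M_t$, and hence on $M_t$.

Write $\det^*$ for the product of the nonzero eigenvalues of a linear map, counted with multiplicity.

**Lemma 2.** *Let $M$ and $b$ be as above, and let $\delta$ be an endomorphism of $M$ commuting with $b$. Put $v=b^{-1}\delta$ on $M_{\mathbb Q}$. Assume that*

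(a) *$\delta$ has an index on $M_t$, equal to that of $b$;*

(b) *$\ker v=\ker v^2$.*

*Then $\ker\delta$ is finitely generated, and the map $\beta:\ker\delta\to\operatorname{coker}\delta$ given by $x\mapsto bx$ has index*
$$\operatorname{ind}\beta=\operatorname{ind}(b\mid M)\cdot|{\det}^*v|_\ell^{-1}.$$

*Proof.* Put $K=\ker\delta$ and $I=\delta M$. By (a), $K\cap M_t$ is finite, so $K$ is finitely generated. Thus $b$ has an index on $K$, and hence on $I\cong M/K$.

The submodule $I\cap M_t$ contains $\delta M_t$, so it has finite index in $M_t$. By (a), $\delta$ and $b$ have the same index on it. The quotient $I/(I\cap M_t)$ is a lattice in $vM_{\mathbb Q}$. On that space $\delta=bv$, and by (b), $v$ is invertible there with determinant $\det^*v$. Therefore
$$\operatorname{ind}(\delta\mid I)=\operatorname{ind}(b\mid I)\cdot|{\det}^*v|_\ell^{-1}.$$

The natural map $K\to M/I$ has kernel $K\cap I=\ker(\delta\mid I)$. Its cokernel $M/(K+I)$ is isomorphic, via $\delta$, to $I/\delta I$. So its index is $\operatorname{ind}(\delta\mid I)$. Precomposing with $b:K\to K$ gives $\beta$, and $\operatorname{ind}(b\mid K)\operatorname{ind}(b\mid I)=\operatorname{ind}(b\mid M)$. ∎

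The next lemma will verify (a) at $p$.

**Lemma 3.** *Let $T$ be an abelian group killed by $n=p^N$, with endomorphisms $F,V$ such that $FV=VF=p$. If $V$ has an index, then $F-V$ has the same index.*

*Proof.* By the binomial theorem, $(x-p)^n\equiv x^n\pmod n$ in $\mathbb Z[x]$. So on $T$,
$$V^n(V-F)^n=(V^2-p)^n=V^{2n}.$$
The factors commute and $V^{2n}$ has an index, so $V-F$ has one. Now take indices of both sides. ∎

## 4. The sheaf $E/p^nE$ and cup product

Regard $F$ and $V$ as endomorphisms of the group scheme $W_m$ of Witt vectors of length $m$. Let $R:W_{2n+2}\to W_{2n}$ be truncation.

**Lemma 4.** *On $X_{\text{ét}}$, multiplication by $p^n$ on $E$ is injective, and there are exact sequences*
$$0\to W_{2n}\mathcal O\xrightarrow{F-V}W_{2n}\mathcal O\xrightarrow{\ j\ }E/p^nE\to0.\tag{3}$$
*They are compatible with $R$ and the projections $E/p^{n+1}E\to E/p^nE$.*

*Proof.* First work over $\mathbb F_{p^2}$. The map $F-V$ preserves the filtration of $W_m$ by the images of the powers of $V$, and it induces Frobenius on each graded piece $\mathbb G_a$. So it is an isogeny of degree $p^m$.

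Since $E$ is supersingular, $E[p^n]$ is infinitesimal and unipotent. We use the exact contravariant Dieudonné functor $D(G)=\varinjlim_m\operatorname{Hom}(G,W_m)$ on finite unipotent commutative groups [Dem, Chapter III]. Here $\operatorname{Hom}(G,W_m)$ is the kernel of $V^m$ on $D(G)$.

The module $D=\varprojlim D(E[p^n])$ is free of rank two over $W(\mathbb F_{p^2})$, and $D(E[p^n])=D/p^nD$. By the choice of $E$, we have $F^2=p=FV$ on $D$. Hence $F=V$ and $V^2=p$, and $D/VD$ has length one. Any $x\in D\smallsetminus VD$ therefore generates $D$ as a Dieudonné module.

The image of $x$ in $D/p^nD=D/V^{2n}D$ is a homomorphism $x_n:E[p^n]\to W_{2n}$. It is a closed immersion because $x$ generates, and it is killed by $F-V$. Comparing orders gives
$$x_n:E[p^n]\xrightarrow{\ \sim\ }\ker(F-V\mid W_{2n}).$$
Let $\iota:W_{2n}\hookrightarrow W_{2n+2}$ be the double shift, so that $\iota R=V^2$. By construction, $x_{n+1}$ restricts to $\iota x_n$ on $E[p^n]$. So on $E[p^{n+1}]$ we have
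$$\iota x_n\circ[p]=p\,x_{n+1}=V^2x_{n+1}=\iota Rx_{n+1},$$
and hence $x_n\circ[p]=Rx_{n+1}$.

We now have two resolutions of $E[p^n]$ in the flat topology, compatible as $n$ varies:
$$E\xrightarrow{p^n}E\qquad\text{and}\qquad W_{2n}\xrightarrow{F-V}W_{2n}.$$
Push them forward along $\varepsilon:X_{\mathrm{fppf}}\to X_{\text{ét}}$. We have $\varepsilon_*E[p^n]=0$ because étale $X$-schemes are reduced. Also $R^1\varepsilon_*$ vanishes on the smooth groups $E$ and $W_{2n}$ [Mi2, III.3.9]. So both maps are injective on $X_{\text{ét}}$, and both have cokernel $R^1\varepsilon_*E[p^n]$. ∎

**Lemma 5.** *Let $\partial$ be the connecting map of (3). Then $f\theta=\pm\, j\circ V\circ\partial$ on $H^*_W(X,E/p^nE)$.*

*Proof.* Since $\sigma^2-1$ is surjective on $W(\bar k)$, we can choose $w\in W(\bar k)$ with $\sigma^2w=w-1$. Then $\gamma w=w-f$ and $\sigma^{-2}w=w+1$.

On $\bar X$, put $\mathcal W=W_{2n}\mathcal O$ and $G=E/p^nE$. Consider the diagram
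$$\begin{array}{ccccccccc}
0&\to&\mathcal W&\xrightarrow{F-V}&\mathcal W&\xrightarrow{\ j\ }&G&\to&0\\
&&\big\downarrow{\scriptstyle jV}&&\big\downarrow{\scriptstyle\varphi}&&\big\|&&\\
0&\to&G&\longrightarrow&G\oplus G&\longrightarrow&G&\to&0,
\end{array}$$
where the lower row is (2) with $e=f$, and $\varphi(s)=(j(ws),\,j(s))$.

The map $\varphi$ is equivariant because $\gamma(ws)+f\gamma s=w\,\gamma s$. The right square commutes by definition. The left square commutes because
$$w\,(F-V)s=Vs+(F-V)\bigl(\sigma^{-1}(w)\,s\bigr)$$
and $j$ kills the last term. The lemma follows from the naturality of connecting maps. ∎

## 5. The computation at a prime $\ell$

Fix a prime $\ell$, possibly equal to $p$. Let $N$ be a complex of abelian groups such that all the groups $H^i(N\otimes^L\mathbb Z/\ell^n)$ are finite. Put
$$\hat H^i(N)=\varprojlim_nH^i(N\otimes^L\mathbb Z/\ell^n).$$
Inverse limits of finite groups are exact. So $\hat H^*$ takes triangles of such complexes to long exact sequences, and there are exact sequences
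$$0\to\varprojlim_nH^i(N)/\ell^n\to\hat H^i(N)\to T_\ell H^{i+1}(N)\to0.\tag{4}$$
The Tate module on the right is torsion-free.

We will see at once that this applies to $N=R\Gamma_W(X,E)$. In that case we write simply $\hat H^i$.

**Proposition 6.**

(a) *The map $H^0\otimes\mathbb Z_\ell\to\hat H^0$ is bijective. The map $\theta_\ell:\hat H^0\to\hat H^1$ induced by $\theta$ has an index. The other $\hat H^i$ are finite, and $\hat H^i=0$ unless $0\le i\le 2d$.*

(b) *One has*
$$(\operatorname{ind}\theta_\ell)^{-1}\prod_{i\geq2}|\hat H^i|^{(-1)^i}=\bigl|c^2q^{-\chi(X,\mathcal O_X)}\bigr|_\ell .$$

(c) *For all but finitely many $\ell$, the map $\theta_\ell$ is bijective and $\hat H^i=0$ for $i\ge2$.*

*Proof.* Define $\mathbb Z_\ell$-modules $M^i$, commuting endomorphisms $\delta$ and $b$, an integer $e$, and polynomials $\tilde P_i$ as follows.

| | $M^i$ | $\delta$ | $b$ | $e$ | $\tilde P_i$ |
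|---|---|---|---|---|---|
| $\ell\ne p$ | $H^i(\bar X,\mathbb Z_\ell)\otimes T_\ell E$ | $1-\gamma$ | $\gamma$ | $1$ | $P_i$ |
| $\ell=p$ | $H^i(X,W\mathcal O)$ | $F-V$ | $V$ | $f$ | $P_i^{<1}$ |

Let $K^i$ and $C^i$ be the kernel and cokernel of $\delta$ on $M^i$. Let $\beta_i:K^i\to C^i$ be induced by $b$.

**Step 1: the exact sequence.** For $\ell\ne p$, we have $E\otimes^L\mathbb Z/\ell^n=E[\ell^n][1]$, and we use (1) with $G=E[\ell^n]$. For $\ell=p$, we have $E\otimes^L\mathbb Z/p^n=E/p^nE$, and we use the cohomology sequence of (3). The groups $H^i(\bar X,E[\ell^n])$ and $H^i(X,W_{2n}\mathcal O)$ are finite, so all terms of these sequences are finite. Passing to the limit gives exact sequences
$$0\to C^i\xrightarrow{\ j\ }\hat H^i\xrightarrow{\ \partial\ }K^{i+1}\to0.\tag{5}$$
By the description of $\theta$ in §2 when $\ell\ne p$, and by Lemma 5 when $\ell=p$,
$$e\theta_\ell=\pm\,j\circ\beta_1\circ\partial.\tag{6}$$

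**Step 2: the index of $b$.** The operator $b$ has an index on each $M^i$, and
$$\prod_i\operatorname{ind}(b\mid M^i)^{(-1)^i}=\bigl|q^{-\chi(X,\mathcal O_X)}\bigr|_\ell.\tag{7}$$
For $\ell\neq p$, both sides are $1$. For $\ell=p$, the sequences $0\to W_m\mathcal O\xrightarrow{V}W_{m+1}\mathcal O\to\mathcal O\to0$ give, in the limit,
$$0\to\operatorname{coker}(V\mid M^i)\to H^i(X,\mathcal O_X)\to\ker(V\mid M^{i+1})\to0.$$
Taking the alternating product of orders proves (7).

Hypothesis (a) of Lemma 2 now holds for every $M^i$. For $\ell\neq p$ this is because $M^i_t$ is finite. For $\ell=p$ it follows from (C) and Lemma 3.

**Step 3: eigenvalues.** On $M^i_{\mathbb Q}$, put $v=b^{-1}\delta$ and $u=1+v$. We claim that
$$\det\nolimits_{\mathbb Q_\ell}(1-tu\mid M^i_{\mathbb Q})=\tilde P_i(t^e/\sqrt q)^2.\tag{8}$$

For $\ell\neq p$, we have $u=\gamma^{-1}$. Since $\gamma$ acts as $\sqrt q$ on the rank two module $T_\ell E$, (8) follows from (A).

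For $\ell=p$, the map $u=V^{-1}F=F^2/p$ is $\sigma^2$-linear, and $u^f=F^{2f}/\sqrt q$. The space $K_0\otimes_{\mathbb Q_p}M^i_{\mathbb Q}$ is the direct sum of the $2f$ Galois twists of $M^i_{\mathbb Q}$, and $u$ permutes these summands in two cycles of length $f$. Each cycle contributes the determinant of $1-t^fu^f$ on one of its summands. By (C), this is $P_i^{<1}(t^f/\sqrt q)$, since that polynomial has coefficients in $\mathbb Q_p$. This proves (8).

The inverse roots of $P_i$ omitted from $P_i^{<1}$ satisfy $|\omega/\sqrt q|_p<1$, so for them $1-\omega/\sqrt q$ is a $p$-adic unit. Also $(1-t^e)/(1-t)$ takes the value $e$ at $t=1$. Expanding (8) at $t=1$ therefore shows, for every $\ell$, that the eigenvalue $0$ of $v$ on $M^i_{\mathbb Q}$ has algebraic multiplicity $2\rho_i$, and that
$$\bigl|{\det}^*(v\mid M^i_{\mathbb Q})\bigr|_\ell=\bigl|e^{\rho_i}P_i^*\bigr|_\ell^2.\tag{9}$$

**Step 4: a rank count.** For $i\neq1$, the map $v$ is invertible, so Lemma 2 applies. It shows that $K^i$ is finitely generated, and $K^i$ has rank zero, so it is finite. Since $\beta_i$ has an index, $C^i$ is finite too.

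For $i=1$, Lemma 1 and the sequences (4) and (5) give
$$2\rho=\operatorname{rank}(H^0\otimes\mathbb Z_\ell)\le\operatorname{rank}\hat H^0=\dim\ker(v\mid M^1_{\mathbb Q})\le2\rho,$$
where the last inequality comes from Step 3. So equality holds throughout. The geometric and algebraic multiplicities of the eigenvalue $0$ therefore agree, and Lemma 2 applies to $M^1$ as well. Moreover, the torsion-free quotient $T_\ell H^1$ in (4) has rank zero, so $\hat H^0=H^0\otimes\mathbb Z_\ell$.

By Lemma 2 and (9), we now have for all $i$
$$\operatorname{ind}\beta_i=\operatorname{ind}(b\mid M^i)\cdot\bigl|e^{\rho_i}P_i^*\bigr|_\ell^{-2}.\tag{10}$$
All $K^i$ and $C^i$ are finitely generated, and they are finite for $i\neq1$. By (5), all $\hat H^i$ are finitely generated, and they are finite for $i\neq0,1$. By (6), $e\theta_\ell$ has an index, and hence so does $\theta_\ell$.

Finally, $\hat H^i=0$ for $i>2d$ by (5), since $M^i=0$ in that range. Also $\hat H^i=0$ for $i<0$ by (4), since $H^0$ is finitely generated. This proves (a).

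**Step 5: the product.** By (5) and (6),
$$\operatorname{ind}(e\theta_\ell)=|C^0|^{-1}\cdot\operatorname{ind}\beta_1\cdot|K^2|,\qquad |\hat H^i|=|C^i|\,|K^{i+1}|\quad(i\ne0,1).$$
For $i\ne1$ we have $\operatorname{ind}\beta_i=|C^i|/|K^i|$. Using (7) and (10), we obtain
$$\operatorname{ind}(e\theta_\ell)^{-1}\prod_{i\ne0,1}|\hat H^i|^{(-1)^i}=\prod_i(\operatorname{ind}\beta_i)^{(-1)^i}=\bigl|e^{2\rho}c^2q^{-\chi(X,\mathcal O_X)}\bigr|_\ell.$$
Since $\hat H^0$ has rank $2\rho$, we have $\operatorname{ind}(e\theta_\ell)^{-1}=|e|_\ell^{2\rho}(\operatorname{ind}\theta_\ell)^{-1}$. Cancelling $|e|_\ell^{2\rho}$ proves (b).

**Step 6: almost all $\ell$.** By (B), for all but finitely many $\ell\ne p$, every $M^i$ is torsion-free and every $P_i^*$ is an $\ell$-adic unit. For such $\ell$, the finite group $\ker\beta_i$ is zero, and $\operatorname{ind}\beta_i=1$ by (10). So every $\beta_i$ is bijective. For $i\ne1$, the finite group $K^i$ is zero, and hence so is $C^i$. Now (5) and (6) give (c). ∎

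## 6. Proof of the theorem

By Lemma 1, we can choose a free subgroup $L\cong\mathbb Z^{2\rho}$ of finite index in $H^0$. The inclusion $L\to H^0$ and the map $\theta:L\to H^1$ define a morphism
$$L\oplus L[-1]\longrightarrow R\Gamma_W(X,E)\tag{11}$$
in the derived category of abelian groups. Let $N$ be its cone. By Lemma 1, the groups $H^i(N)$ are torsion. We show that they are finite.

Both complexes in (11) have finite cohomology groups modulo $\ell^n$, so $N$ does too. In degrees $0$ and $1$, the maps induced by (11) on $\hat H^*$ are the inclusion $L\otimes\mathbb Z_\ell\subset H^0\otimes\mathbb Z_\ell=\hat H^0$ and its composite with $\theta_\ell$. By Proposition 6(a) and (c), the groups $\hat H^i(N)$ are therefore finite for every $\ell$, and all zero for almost every $\ell$.

By (4), $T_\ell H^i(N)=0$ for all $i$. The group $H^i(N)[\ell]$ is finite, being a quotient of $H^{i-1}(N\otimes^L\mathbb Z/\ell)$. An $\ell$-primary torsion group with finite $\ell$-torsion and zero Tate module is finite. So the $\ell$-primary part of $H^i(N)$ is finite, and by (4) it equals $\hat H^i(N)$. It thus vanishes for almost every $\ell$, and $H^i(N)$ is finite.

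The cohomology sequence of (11) now shows that $H^0$ and $H^1$ are finitely generated of rank $2\rho$, and that $H^i$ is finite for $i\geq2$. This proves parts 1, 3 and 4. By (4) it also gives $\hat H^i=H^i\otimes\mathbb Z_\ell$ for all $i$ and $\ell$. Part 2 then follows from Proposition 6(a).

The map $\theta:H^0\to H^1$ is a rational isomorphism of finitely generated groups, and the remaining $H^i$ are finite. Hence the $h^i$ are finite, and
$$\chi(X,E)=\operatorname{ind}(\theta:H^0\to H^1)^{-1}\prod_{i\ge2}|H^i|^{(-1)^i}.$$
Proposition 6(b) computes the $\ell$-part of this positive rational number. By the product formula,
$$\chi(X,E)=\prod_\ell\bigl|c^2q^{-\chi(X,\mathcal O_X)}\bigr|_\ell=\frac{q^{\chi(X,\mathcal O_X)}}{c^2}.$$
This proves part 5. ∎

**Example.** Take $X=E$ and $q=p^2$. Then $c^2=p^2/(p-1)^4$ and $\chi(X,\mathcal O_X)=0$. At $\ell=p$, the map $F-V$ is bijective on $M^0$ and zero on $M^1$. So $\theta_p$ is $\pm V$ on $H^1(E,W\mathcal O)$, which has index $p^2$. This gives $p^{-2}$ as the $p$-part of $\chi(X,E)$, as the formula requires.
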